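\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\FP}{\mathfrak{P}}
\newcommand{\sprod}[2]{\langle #1, #2 \rangle}

\title{A short proof of the generation theorem for local unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

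\begin{document}

\begin{abstract}
Brandhorst and Hofmann proved that symmetries and rescaled Eichler isometries generate the unitary group of a hermitian lattice over a local field. We give a short, self-contained proof which uses neither the classification of lattices nor any invariant of a Jordan splitting. It also yields Manthe's refinement that symmetries alone generate, except possibly for ramified extensions with residue field $\FF_2$.
\end{abstract}

\maketitle

\section{Introduction}

Over a field, an isometry $g$ is factored by choosing a vector $x$, undoing the effect of $g$ on $x$ by a symmetry along $x-gx$, and repeating. For a lattice this symmetry need not be integral, and the difficulty is greatest in residue characteristic two. For quadratic lattices over local fields, Kneser~\cite{Kneser} treated the non-dyadic case, and O'Meara and Pollak~\cite{OP1,OP2} treated dyadic fields under restrictions on the field or on the lattice. For hermitian lattices the answer is known in full. It gives access to the determinant groups studied by Kirschmer~\cite{Kirschmer}, which govern the special genera of lattices over number fields.

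The purpose of this paper is to give a short proof of that answer.

\begin{theorem*}
Let $K$ be a non-Archimedean local field, $E$ an \'etale $K$-algebra of dimension two, and $L$ a non-degenerate hermitian lattice over $E$.
\begin{enumerate}
\item Symmetries and rescaled Eichler isometries generate $U(L)$.
\item Symmetries alone generate $U(L)$, except possibly when $E/K$ is a ramified field extension with residue field $\FF_2$. In particular they do so whenever $E/K$ is not ramified dyadic.
\item If $E/K$ is split or inert, every element of $U(L)$ is a product of at most $\rk L$ symmetries.
\end{enumerate}
\end{theorem*}

Non-dyadic field extensions are due to B\"oge~\cite{Boge}, and ramified extensions of dyadic fields in which $2$ is prime to Hayakawa~\cite{Hayakawa}, who also showed that Eichler isometries can be necessary. In characteristic zero, (1) and the last sentence of (2) form the main theorem of Brandhorst and Hofmann~\cite{BH}, and the rest of (2) is proved in Manthe's appendix to that paper. Their proof runs through the possible shapes of the first Jordan constituents, and in the ramified dyadic case it rests on Jacobowitz's classification~\cite{Jacobowitz}. More recently, Larose~\cite{Larose} has studied generation by symmetries over separable extensions of discrete valuation rings, with a count of the factors for strictly diagonalizable isometries. We know that work only from its abstract.

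We let the isometry, rather than the lattice, choose the vector $x$. Call $x\in L$ a \emph{pivot} of $g$ if $\sprod{x}{x-gx}$ generates the ideal $\sprod{L}{(1-g)L}$. At a pivot the symmetry along $x-gx$ is integral. The proof then has three parts.
\begin{itemize}
\item In the split and inert cases every $g\neq 1$ has a pivot.
\item In the ramified case, if $g\ne1$ has no pivot and no hyperbolic plane splits $L$, then one auxiliary symmetry creates a pivot. A dimension count finds it.
\item A hyperbolic plane splitting $L$ is removed by the usual transitivity argument.
\end{itemize}

Several ingredients are not new. The form $\sprod{x}{y-gy}$ is that of Wall~\cite{Wall}; see \cite{MP} for its use in factorization over fields. Cho, Lee and Lee~\cite[Section~3]{CLL} use its divisibility to factor isometries of dyadic quadratic lattices into reflections and isometries $h$ with $1-h$ of rank two. Our Lemma~\ref{lem:pivot} is the hermitian form of their rank one step, and our modules $N_m$ correspond to their lattices $B_i$. Auxiliary symmetries are used throughout~\cite{BH}, where they are built case by case. Proposition~\ref{prop:hyperbolic} follows the pattern of \cite[Sections~4.3 and~5.1]{BH}, and Proposition~\ref{prop:eichler} is the familiar trick of conjugating a unipotent element by diagonal ones. What we add is the existence of pivots in Section~\ref{sec:unramified} and the uniform construction of the auxiliary symmetry in Section~\ref{sec:nonhyperbolic}. None of the cited results is used in the proof.

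Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:generators} introduces the generators and pivots. Part (3) is proved in Section~\ref{sec:unramified}. Section~\ref{sec:ramified} treats all ramified extensions, dyadic or not.

\section{Hermitian lattices over local fields}\label{sec:prelim}

Write $\oo$ for the valuation ring of $K$, $\fp$ for its maximal ideal and $\OO$ for the integral closure of $\oo$ in $E$. The conjugation of $E/K$ is $\alpha\mapsto\bar\alpha$, and $\Tr\alpha=\alpha+\bar\alpha$. If $E$ is a ramified field extension, let $\pi$ be a prime element of $E$. If $E=K\times K$ (\emph{split}) or $E$ is an unramified field extension (\emph{inert}), let $\pi$ be a prime element of $K$. Put $\FP=\pi\OO$. In all cases, the non-zero finitely generated $\OO$-submodules of $E$ that are stable under conjugation are the powers $\FP^m$, $m\in\ZZ$.

Throughout, $V$ is a free $E$-module of finite rank with a non-degenerate hermitian form $\sprod{\cdot\,}{\cdot}$, linear in the first variable, and $L$ is the $\OO$-span of a basis of $V$. The group $U(L)$ consists of the isometries $g$ of $V$ with $gL=L$. Here $gL\subseteq L$ is enough, since then $\det g$ is an element of $\OO$ of norm one, hence a unit. We put $\Fix(g)=\{x\in L\mid gx=x\}$.

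For subsets $A,B\subseteq V$, we write $\sprod AB$ for the $\OO$-module generated by all $\sprod ab$ with $a\in A$, $b\in B$. For $P\subseteq L$, the complement $P^\perp$ is taken in $L$. We say that a sublattice $P$ \emph{splits} $L$ if $L=P\perp P^\perp$. Then $U(P^\perp)$ is identified with the pointwise stabilizer of $P$ in $U(L)$.

\begin{lemma}\label{lem:split}
Let $u_1,\dots,u_r\in L$ have Gram matrix in $\pi^m\GL_r(\OO)$, and suppose that $\sprod{L}{u_j}\subseteq\FP^m$ for all $j$. Then $\OO u_1+\dots+\OO u_r$ splits $L$.
\end{lemma}

\begin{proof}
For $x\in L$, the equations $\sprod{x-\sum_j\lambda_ju_j}{u_l}=0$, $1\le l\le r$, have a unique solution $(\lambda_j)$, and it lies in $\OO^r$.
\end{proof}

We shall often use that \emph{a group is not the union of two proper subgroups}.

\section{Symmetries and rescaled Eichler isometries}\label{sec:generators}

The generators are those of \cite[Section~3]{BH}.

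\begin{definition}
For $s\in V$ and $\sigma\in E^\times$ with $\Tr\sigma=\sprod ss$, the isometry
\[S_{s,\sigma}\colon V\longrightarrow V,\quad x\longmapsto x-\sprod xs\sigma^{-1}s\]
is a \emph{symmetry}. It is a \emph{symmetry of $L$} if it lies in $U(L)$, that is, if $\sprod Ls\sigma^{-1}s\subseteq L$. The symmetries of $L$ generate a subgroup $S(L)$.
\end{definition}

We have $S_{s,\sigma}^{-1}=S_{s,\bar\sigma}$ and $gS_{s,\sigma}g^{-1}=S_{gs,\sigma}$ for $g\in U(L)$, so $S(L)$ is normal in $U(L)$. If $\sprod xx=\sprod{x'}{x'}$, then expanding both sides gives
\begin{equation}\label{eq:trace}
\sprod{x-x'}{x-x'}=\Tr\sprod{x}{x-x'}.
\end{equation}
The next lemma is an immediate consequence.

\begin{lemma}\label{lem:move}
Let $x,x'\in L$ with $\sprod xx=\sprod{x'}{x'}$, and put $s=x-x'$, $\sigma=\sprod xs$. If $\sigma\in E^\times$ and $\sprod Ls\subseteq\sigma\OO$, then $S_{s,\sigma}$ is a symmetry of $L$ sending $x$ to $x'$.
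\end{lemma}

\begin{definition}
Let $u,v\in L$ be linearly independent with $\sprod uu=\sprod vv=0$. If $P=\OO u\oplus\OO v$ splits $L$, we call $(u,v)$ a \emph{hyperbolic pair} and $P$ a \emph{hyperbolic plane splitting $L$}. Given $y\in P^\perp$ and $\mu\in\OO$ with
\[\sprod Ly\subseteq\sprod uv\OO\quad\text{and}\quad\Tr(\mu\sprod uv)=-\sprod yy,\]
the \emph{rescaled Eichler isometry} $E_y^\mu\in U(L)$ is determined by
\[E_y^\mu(v)=v+y+\mu u,\qquad E_y^\mu(x)=x-\frac{\sprod xy}{\sprod uv}\,u\quad\text{whenever }\sprod xu=0.\]
Together with the symmetries of $L$, these maps generate a subgroup $X(L)$.
\end{definition}

If $P$ is any sublattice splitting $L$, then generators of either kind for $P^\perp$ are generators of the same kind for $L$. Hence $X(P^\perp)\subseteq X(L)$.

For $g\in U(L)$ consider the sesquilinear form
\[[x,y]_g=\sprod{x}{y-gy}\qquad(x,y\in L).\]
The conjugate of $[x,y]_g$ is $-[gy,x]_g$. So for $g\ne1$ the values of this form generate a power of $\FP$.

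\begin{definition}
Let $1\neq g\in U(L)$. The \emph{level} of $g$ is the integer $m$ with $\sprod{L}{(1-g)L}=\FP^m$. A \emph{pivot} of $g$ is a vector $x\in L$ with $[x,x]_g\OO=\FP^m$.
\end{definition}

\begin{lemma}\label{lem:pivot}
If $x$ is a pivot of $g$, then there is a symmetry $S$ of $L$ with
\[\Fix(S^{-1}g)\supseteq\Fix(g)\oplus\OO x.\]
\end{lemma}

\begin{proof}
Put $s=x-gx$ and $\sigma=\sprod xs=[x,x]_g$. Then $\sprod Ls\subseteq\FP^m=\sigma\OO$, so by Lemma~\ref{lem:move} the symmetry $S=S_{s,\sigma}$ preserves $L$ and sends $x$ to $gx$. For $y\in\Fix(g)$ we have $\sprod ys=\sprod yx-\sprod{gy}{gx}=0$, so $Sy=y$. The sum is direct because $\sprod xs\in E^\times$.
\end{proof}

\section{The unramified case}\label{sec:unramified}

\begin{proposition}\label{prop:pivot}
If $E/K$ is inert or split, every $g\neq1$ in $U(L)$ has a pivot.
\end{proposition}

\begin{proof}
Let $m$ be the level of $g$ and $B=\pi^{-m}[\cdot\,,\cdot]_g$. The values of $B$ generate $\OO$, and we need $x\in L$ with $B(x,x)\in\OO^\times$.

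In the inert case, choose $\theta\in\OO$ with $\theta-\bar\theta\in\OO^\times$. Suppose that $B(x,x)\in\FP$ for all $x\in L$. Taking $x=a+b$ and $x=\theta a+b$ gives
\[B(a,b)+B(b,a)\equiv0\equiv\theta B(a,b)+\bar\theta B(b,a)\pmod{\FP}.\]
Hence $B(a,b)\in\FP$ for all $a,b\in L$, a contradiction.

In the split case, write $B=(B_1,B_2)$. The maps $B_1,B_2\colon L\times L\to\oo$ are biadditive, and both are non-zero modulo $\fp$. Avoiding two proper subgroups of $L$, choose $a$ such that $B_1(a,\cdot)$ and $B_2(\cdot,a)$ are both non-zero modulo $\fp$. Avoiding two more, choose $b$ such that $B_1(a,b)$ and $B_2(b,a)$ are units. For $x=(1,0)a+(0,1)b$ we get $B(x,x)=(B_1(a,b),B_2(b,a))\in\OO^\times$.
\end{proof}

\begin{theorem}\label{thm:unramified}
If $E/K$ is inert or split, every $g\in U(L)$ is a product of at most $\rk L$ symmetries of $L$.
\end{theorem}

\begin{proof}
As long as $g\ne1$, Proposition~\ref{prop:pivot} and Lemma~\ref{lem:pivot} let us replace $g$ by $S^{-1}g$. Each step raises the $\oo$-rank of $\Fix(g)$ by at least two, and $L$ has $\oo$-rank $2\rk L$.
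\end{proof}

\section{The ramified case}\label{sec:ramified}

Let $E/K$ be a ramified field extension and $\nu$ the normalized valuation of $E$. Conjugation preserves $\nu$ and acts trivially on the residue field $k=\OO/\FP=\oo/\fp$. For $m\in\ZZ$ put
\[N_m=\{x\in L\mid\sprod Lx\subseteq\FP^m\text{ and }\sprod xx\in\Tr(\FP^m)\}.\]
This set is stable under $U(L)$. It is an $\OO$-module, because
\[\sprod{x+\lambda y}{x+\lambda y}=\sprod xx+\Tr(\lambda\sprod yx)+\lambda\bar\lambda\sprod yy.\]
The only arithmetic input is the following lemma.

\begin{lemma}\label{lem:ranktwo}
Let $A\subseteq V$ be a free $\OO$-module of rank two with $\sprod AA\subseteq\FP^m$. Then some $z\in A\setminus\pi A$ has $\sprod zz\in\Tr(\FP^m)$.
\end{lemma}

\begin{proof}
If $2\in\oo^\times$, every $z\in A$ has $\sprod zz=\Tr(\sprod zz/2)\in\Tr(\FP^m)$. So let $k$ have characteristic two, and suppose the lemma fails. Then $0\ne\Tr(\FP^m)\subseteq\fp\sprod zz$ for all $z\in A\setminus\pi A$. We can therefore choose a basis $a,b$ of $A$ maximizing $\nu\sprod aa+\nu\sprod bb$, ordered so that $\nu\sprod aa\le\nu\sprod bb$.

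Write $-\sprod bb/\sprod aa=\epsilon(\pi\bar\pi)^j$ with $\epsilon\in\oo^\times$ and $j\ge0$. As $k$ is perfect, $\epsilon\equiv\delta^2\pmod\fp$ for some $\delta\in\oo$. With $\lambda=\delta\pi^j$ we obtain
\[\sprod{b+\lambda a}{b+\lambda a}=\bigl(\sprod bb+\lambda\bar\lambda\sprod aa\bigr)+\Tr(\lambda\sprod ab)\in\fp\sprod bb.\]
The basis $a,b+\lambda a$ contradicts maximality.
\end{proof}

\subsection{Hyperbolic planes}

We first give a criterion for a hyperbolic plane to split $L$, and then show how to remove such a plane.

\begin{lemma}\label{lem:plane}
Let $s,z\in N_m$ with $\nu\sprod zs=m$.
\begin{enumerate}
\item[(a)] If $\sprod ss=0$, then $(s,z-\lambda s)$ is a hyperbolic pair for some $\lambda\in\OO$.
\item[(b)] If $\sprod ss\in\Tr(\FP^{m+1})$, then a hyperbolic plane splits $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\sprod zz=\Tr\tau$ with $\tau\in\FP^m$.

(a) For $\lambda=\tau/\sprod sz$ the vector $z-\lambda s$ is isotropic. Apply Lemma~\ref{lem:split}.

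(b) Write $\sprod ss=\Tr\sigma$ with $\sigma\in\FP^{m+1}$. The map $\lambda\mapsto-(\sigma+\lambda\bar\lambda\tau)/\sprod zs$ is a contraction of the complete metric space $\FP$, so it has a fixed point $\lambda\in\FP$. Then $u=s+\lambda z\in N_m$ satisfies
\[\sprod uu=\Tr(\sigma+\lambda\sprod zs+\lambda\bar\lambda\tau)=0\quad\text{and}\quad\nu\sprod zu=m.\]
Apply (a) to $u$ and $z$.
\end{proof}

We record a special case of Lemma~\ref{lem:move}:
\begin{equation}\label{eq:isotropic}
\parbox{0.8\textwidth}{if $a,b\in N_m$ are isotropic and $\nu\sprod ab=m$, then a symmetry of $L$ along $a-b$ sends $a$ to $b$.}
\end{equation}

\begin{proposition}\label{prop:hyperbolic}
If a hyperbolic plane $P$ splits $L$, then $U(L)=X(L)U(P^\perp)$.
\end{proposition}

\begin{proof}
Let $(u,v)$ be a hyperbolic pair spanning $P$, let $m=\nu\sprod uv$, and let $g\in U(L)$. The vectors $u,v,gu,gv$ lie in $N_m$.

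We claim that some element of $S(L)$ sends $u$ to $gu$. If $\nu\sprod{u}{gu}=m$, this is~\eqref{eq:isotropic}. Otherwise $\sprod u{gu}\in\FP^{m+1}$. One of $v$, $gv$, $v+gv$ is a vector $z\in N_m$ with $\nu\sprod zu=\nu\sprod z{gu}=m$. Lemma~\ref{lem:plane}(a) gives an isotropic $w=z-\lambda u\in N_m$, and still $\nu\sprod wu=\nu\sprod w{gu}=m$. By~\eqref{eq:isotropic} we can pass from $u$ to $w$ and from $w$ to $gu$.

So we may assume $gu=u$. Then $\sprod{gv}u=\sprod vu$, whence $gv=v+y+\mu u$ with $y\in P^\perp$ and $\mu\in\OO$. Here $y=gv-v-\mu u\in N_m$, and $\sprod{gv}{gv}=0$ says that $\Tr(\mu\sprod uv)=-\sprod yy$. Thus $E_y^\mu$ is defined, and it agrees with $g$ on $P$.
\end{proof}

\begin{proposition}\label{prop:eichler}
If $k\neq\FF_2$, then $X(L)=S(L)$.
\end{proposition}

\begin{proof}
Let $T=E_y^\mu$ be a rescaled Eichler isometry for the pair $(u,v)$. For $\epsilon\in\oo^\times$, let $d_\epsilon\in S(L)$ be the symmetry~\eqref{eq:isotropic} from $u$ to $v$ followed by the one from $v$ to $\epsilon u$. Then $d_\epsilon u=\epsilon u$ and $d_\epsilon y=y$. So on the hyperplane $H=\{x\in V\mid\sprod xu=0\}$, the conjugate $T_\epsilon=d_\epsilon Td_\epsilon^{-1}$ acts by
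\[T_\epsilon(x)=x-\epsilon\,\frac{\sprod xy}{\sprod uv}\,u.\]
As $k\ne\FF_2$, we can choose $\epsilon$ with $1-\epsilon\in\oo^\times$. Then $h=T^{-1}T_\epsilon T_{1-\epsilon}\in U(L)$ fixes $H$ pointwise. The image of $1-h$ is therefore orthogonal to $H$, so $h(x)=x-c\sprod xu u$ for some $c\in E$, and $\Tr c=0$ because $h$ is an isometry. Thus $h=1$ or $h=S_{u,1/c}$, and $h\in S(L)$. In $U(L)/S(L)$ both $T_\epsilon$ and $T_{1-\epsilon}$ have the class of $T$, hence so does $h$. This shows $T\in S(L)$.
\end{proof}

\subsection{Lattices not split by a hyperbolic plane}\label{sec:nonhyperbolic}

In this subsection $L\neq0$ and no hyperbolic plane splits $L$. Put
\[\sprod LL=\FP^i,\qquad L'=\{x\in L\mid\sprod Lx\subseteq\FP^{i+1}\}.\]
Then $\pi L\subseteq L'\subsetneq L$, and $\pi^{-i}\sprod{\cdot\,}{\cdot}$ induces a non-degenerate bilinear form on the $k$-vector space $L/L'$.

Let $F$ be the $\OO$-span of a possibly empty family of vectors of $L$ that is linearly independent in $L/L'$. Every $f\in F\setminus\pi F$ has $\sprod Lf=\FP^i$. By scaling, for $f\in EF$ and $t\in\ZZ$,
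\begin{equation}\label{eq:F}
\sprod Lf\subseteq\FP^{i+t}\quad\Longrightarrow\quad f\in\pi^tF.
\end{equation}
The next lemma supplies the direction of the auxiliary symmetry.

\begin{lemma}\label{lem:auxiliary}
Let $1\ne g\in U(L)$ have level $m$ and no pivot, and let $F\subseteq\Fix(g)$ be as above.
\begin{enumerate}
\item[(a)] We have $[z,y]_g\in\FP^{m+1}$ for all $z\in N_m$ and $y\in L$.
\item[(b)] There is $z\in N_m\cap\pi L$ with $\sprod Fz=0$ and $\sprod Lz=\FP^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $s=y-gy$. Then $\sprod Ls\subseteq\FP^m$. As $y$ is not a pivot, \eqref{eq:trace} gives $\sprod ss=\Tr[y,y]_g\in\Tr(\FP^{m+1})$. So $s\in N_m$, and Lemma~\ref{lem:plane}(b) rules out $\nu\sprod zs=m$.

(b) Since there is no pivot, $\pi^{-m}[\cdot\,,\cdot]_g$ induces a non-zero alternating bilinear form on $L/\pi L$. Choose $x_1,x_2\in L$ on which this form does not vanish. Then the matrix $([x_j,x_l]_g)$ lies in $\pi^m\GL_2(\OO)$. The vectors $s_l=x_l-gx_l\in L$ are orthogonal to $F$. Hence for
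\[z=\alpha_1x_1+\alpha_2x_2+f\qquad(\alpha_1,\alpha_2\in E,\ f\in EF)\]
we have $\sprod z{s_1}\OO+\sprod z{s_2}\OO=\FP^m(\alpha_1\OO+\alpha_2\OO)$. This has three consequences, the last by (a):
\begin{enumerate}
\item[(i)] the sum $Ex_1+Ex_2+EF$ has dimension $2+\dim EF$;
\item[(ii)] if $\sprod Lz\subseteq\FP^m$, then $\alpha_1,\alpha_2\in\OO$;
\item[(iii)] if $z\in N_m$, then $\alpha_1,\alpha_2\in\FP$.
\end{enumerate}
Clearly $m\ge i$. If $m=i$, then Lemma~\ref{lem:ranktwo} applied to $\OO x_1\oplus\OO x_2$ would give a vector of $N_m$ violating (iii). So $m>i$.

By (i), the space $Ex_1+Ex_2+EF$ contains a two-dimensional subspace $W$ orthogonal to $F$. Put
\[A=\{z\in W\mid\sprod Lz\subseteq\FP^m\}.\]
This is the intersection of $W$ with a multiple of the dual lattice of $L$, so it is free of rank two. For $z\in A$, (ii) gives $\alpha_1,\alpha_2\in\OO$, so $\sprod Lf\subseteq\FP^i$ and $f\in F$ by~\eqref{eq:F}. Thus $A\subseteq L$, and therefore $\sprod AA\subseteq\FP^m$.

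Lemma~\ref{lem:ranktwo} now yields $z\in A\cap N_m$ with $z\notin\pi A$, that is, with $\sprod Lz=\FP^m$. For this $z$ we have $\alpha_1,\alpha_2\in\FP$ by (iii). Since $m>i$, it follows that $\sprod Lf\subseteq\FP^{i+1}$. Hence $f\in\pi F$ by~\eqref{eq:F}, and $z\in\pi L$.
\end{proof}

\begin{proposition}\label{prop:nonhyperbolic}
Every coset of $S(L)$ in $U(L)$ meets $U(F^\perp)$ for some non-zero sublattice $F$ splitting $L$.
\end{proposition}

\begin{proof}
Choose $g$ in the coset so that $\Fix(g)+L'$ is maximal and, subject to this, $\Fix(g)$ is maximal. Let $F\subseteq\Fix(g)$ be spanned by lifts of a basis of $(\Fix(g)+L')/L'$. If $F+L'=L$, then $F\neq0$ and the Gram matrix of these lifts is $\pi^i$ times a matrix invertible over $\OO$. In this case $F$ splits $L$ by Lemma~\ref{lem:split}, and we are done.

Suppose that $F+L'\neq L$. Then $g\ne1$, and $g$ has no pivot by Lemma~\ref{lem:pivot} and maximality. Let $m$ be its level and take $z$ as in Lemma~\ref{lem:auxiliary}(b).

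Write $\sprod zz=\Tr\sigma$ with $\sigma\in\FP^m$. The kernel of $\Tr$ is a line over $K$ and $\nu(K^\times)=2\ZZ$, so there is an element of trace zero and valuation $m$ or $m+1$. Adding it to $\sigma$ if $\sigma\in\FP^{m+2}$, we arrange that $\nu(\sigma)\in\{m,m+1\}$. Since $z\in\pi L$, the symmetry $S=S_{z,\sigma}$ preserves $L$. It fixes $F$ pointwise, and
\begin{equation}\label{eq:product}
[a,b]_{Sg}=[a,b]_g+\sprod az\sprod z{gb}\,\bar\sigma^{-1}\qquad(a,b\in L).
\end{equation}
All these values lie in $\FP^{m'}$, where $m'=2m-\nu(\sigma)\le m$.

Choose $x\in L$ outside the two proper subgroups
\[F+L'\quad\text{and}\quad\{x\in L\mid\sprod xz\in\FP^{m+1}\}.\]
By Lemma~\ref{lem:auxiliary}(a), the element $\sprod z{gx}=\sprod zx-[z,x]_g$ has valuation $m$. So for $a=b=x$ the last term of~\eqref{eq:product} has valuation exactly $m'$, while $[x,x]_g\in\FP^{m+1}$. Hence $x$ is a pivot of $Sg$. By Lemma~\ref{lem:pivot}, some element of the coset fixes both $F$ and $x$. As $x\notin F+L'=\Fix(g)+L'$, this contradicts the choice of $g$.
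\end{proof}

\subsection{Proof of the generation theorem}

\begin{theorem}\label{thm:ramified}
If $E/K$ is a ramified field extension, then $U(L)=X(L)$. If moreover $k\ne\FF_2$, then $U(L)=S(L)$.
\end{theorem}

\begin{proof}
We use induction on $\rk L$, the case $L=0$ being trivial. Let $g\in U(L)$. By Proposition~\ref{prop:hyperbolic} if a hyperbolic plane splits $L$, and by Proposition~\ref{prop:nonhyperbolic} otherwise, $g\in X(L)U(P^\perp)$ for some non-zero $P$ splitting $L$. By induction $U(P^\perp)=X(P^\perp)\subseteq X(L)$, so $g\in X(L)$. The second assertion follows from Proposition~\ref{prop:eichler}.
\end{proof}

Theorems~\ref{thm:unramified} and~\ref{thm:ramified} together prove the theorem stated in the introduction.

\begin{thebibliography}{99}

\bibitem{Boge}
S.~B\"oge, \emph{Schiefhermitesche Formen \"uber Zahlk\"orpern und Quaternionenschiefk\"orpern}, J. Reine Angew. Math. \textbf{221} (1966), 85--112.

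\bibitem{BH}
S.~Brandhorst and T.~Hofmann, \emph{Generation of local unitary groups}, with an appendix by S.~Manthe, arXiv:2104.12529 (2021).

\bibitem{CLL}
S.~Cho, C.-H.~Lee and J.~Lee, \emph{A uniform closed formula for local densities of dyadic quadratic lattices}, arXiv:2612.10202 (2026).

\bibitem{Hayakawa}
K.~Hayakawa, \emph{Generation of local integral unitary groups over an unramified dyadic local field}, J. Fac. Sci. Univ. Tokyo Sect. I \textbf{15} (1968).

\bibitem{Jacobowitz}
R.~Jacobowitz, \emph{Hermitian forms over local fields}, Amer. J. Math. \textbf{84} (1962), 441--465.

\bibitem{Kirschmer}
M.~Kirschmer, \emph{Determinant groups of hermitian lattices over local fields}, arXiv:1904.04518 (2019).

\bibitem{Kneser}
M.~Kneser, \emph{Klassenzahlen indefiniter quadratischer Formen in drei oder mehr Ver\"anderlichen}, Arch. Math. \textbf{7} (1956), 323--332.

\bibitem{Larose}
S.~Larose, \emph{Isometries of Hermitian lattices over discrete valuation rings}, M.Sc. thesis, University of Ottawa, 2026, doi:10.20381/ruor-32157.

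\bibitem{MP}
J.~McCammond and G.~Paolini, \emph{Factoring isometries of quadratic spaces into reflections}, arXiv:2103.02507 (2021).

\bibitem{OP1}
O.~T. O'Meara and B.~Pollak, \emph{Generation of local integral orthogonal groups}, Math. Z. \textbf{87} (1965), 385--400.

\bibitem{OP2}
O.~T. O'Meara and B.~Pollak, \emph{Generation of local integral orthogonal groups. II}, Math. Z. \textbf{93} (1966), 171--188.

\bibitem{Wall}
G.~E. Wall, \emph{The structure of a unitary factor group}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{1} (1959).

\end{thebibliography}

\end{document}
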